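\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{defi}[theorem]{\sc Definition}
\newtheorem{result}[theorem]{\sc Result}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Almost blocking sets in arbitrary characteristic]{Almost blocking sets in Desarguesian planes of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line is \emph{skew} to a point-set $B$ of $\PG(2,q)$ if it contains no point of $B$, and $B$ is a \emph{blocking set} if it has no skew lines. The stability problem for small blocking sets asks whether a set of fewer than about $3q/2$ points with few skew lines can be completed to a blocking set by few points. For $q=p^h$, $h\geq2$, Sz\H{o}nyi and Weiner proved this for up to $pq/100$ skew lines.

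We remove the dependence on the characteristic and find the exact threshold. If $s\leq\sqrt q$, $|B|<\frac32(q+1-s)$, and $B$ has fewer than $(s+1)(2q-|B|-s)$ skew lines, then $s$ points suffice to complete $B$. The bound on the number of skew lines is sharp. In particular, stability holds for up to $q\sqrt q/2$ skew lines in every Desarguesian plane. As an application, we show that the metric dimension of the Desarguesian biaffine plane of order $q\geq64$ is between $3q-9$ and $3q-6$.
\end{abstract}

\maketitle

\section{Introduction}

General background on blocking sets can be found in the survey of Blokhuis, Sziklai and Sz\H{o}nyi \cite{BSSz}. In what follows, $p$ is a prime, $q=p^h$, and $\PG(2,q)$ and $\AG(2,q)$ are the projective and the affine plane over $\GF(q)$.

\begin{defi}
Let $B$ be a point-set of $\PG(2,q)$. A line is \emph{skew} to $B$ if it contains no point of $B$. We write $\delta(B)$ for the number of such lines. If $\delta(B)=0$, then $B$ is a \emph{blocking set}. We call $B$ \emph{$s$-extendable} if it can be made a blocking set by adding at most $s$ points.
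\end{defi}

A blocking set is \emph{small} if it has fewer than $3(q+1)/2$ points. Deleting $s$ points from a blocking set creates at most $s(q+1)$ skew lines. The stability problem asks for a converse: is every small set with few skew lines obtained in this way? Sz\H{o}nyi and Weiner answered this for planes of prime order in \cite{SzWp}. For the other planes they proved the following.

\begin{result}[Sz\H{o}nyi, Weiner \cite{SzW}]\label{SzW}
Let $q=p^h$, $h\geq2$, and let $\delta=\delta(B)$. If $\delta\leq pq/100$ and $|B|<\frac32(q+1-\sqrt{2\delta})$, then $B$ can be made a blocking set by adding at most $\delta/(2q+1-|B|)+1/100$ points.
\end{result}

For $q=p^2$ this allows a constant times $q\sqrt q$ skew lines. For $p<50$ it allows fewer than $q/2$, which does not even cover a line with one point removed. The paper \cite{SzW} also has a theorem that works in small characteristic, but there the admissible number of skew lines is only $O(q)$ once $|B|\geq(1+\varepsilon)q$. It was left open whether the order $q\sqrt q$ is admissible for all $q$ and all sizes up to about $3q/2$. In Section \ref{SectStab} we show that it is, and we determine the threshold exactly.

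\begin{theorem}\label{main}
Let $s$ be an integer, $0\leq s<\max\{\sqrt q+1,\,p\}$, and let $B$ be a point-set of $\PG(2,q)$ with $|B|<\frac32(q+1-s)$. If
\[\delta(B)<(s+1)(2q-|B|-s),\]
then $B$ is $s$-extendable.
\end{theorem}

The strict inequality on $\delta(B)$ cannot be relaxed, see Remark \ref{sharp}.

\begin{cor}\label{maincor}
Let $q$ be any prime power. If $|B|\leq\frac32(q-\sqrt q)$ and $\delta(B)\leq q\sqrt q/2$, then $B$ can be made a blocking set by adding at most $\delta(B)/(2q+1-|B|-\sqrt q)$ points.
\end{cor}

The proof follows the plan of Sz\H{o}nyi \cite{Sz}: we attach a curve to $B$ and show that its components have too many rational points to be anything but lines. Our curve is one of least degree through the skew lines in the dual plane. Interpolation bounds this degree only by $\sqrt{2\delta(B)}$. In Section \ref{SectCurve} we use a vector bundle of rank two to bring the bound down to about $\delta(B)/(2q+1-|B|)$.

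Section \ref{SectBiaff} contains an application to resolving sets.

\begin{defi}
A vertex-set $S$ of a connected graph is a \emph{resolving set} if any two vertices have different distances from some element of $S$. The least size of a resolving set is the \emph{metric dimension} of the graph. The \emph{biaffine plane} $\BG(2,q)$ consists of the points and the non-vertical lines of $\AG(2,q)$, and $\mu(\BG(2,q))$ is the metric dimension of its incidence graph.
\end{defi}

Bartoli, H\'eger, Kiss and Tak\'ats \cite{BHKT} proved $8q/3-7\leq\mu(\BG(2,q))\leq3q-6$ for $q\geq7$, and asked whether the upper bound is sharp. Using \cite{SzWp} and Result \ref{SzW}, they raised the lower bound to $3q-9\sqrt q$ if $q=p\geq17$ or $p\geq400$. We do not find the exact value, but we reduce the gap to three in every characteristic.

\begin{theorem}\label{biaffine}
If $q\geq64$, then $3q-9\leq\mu(\BG(2,q))\leq3q-6$.
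\end{theorem}

We close the introduction with our conventions. $\PP^2$ is the projective plane over the algebraic closure of $\GF(q)$, and irreducibility is understood over this field. A point or a line of $\PP^2$ is \emph{rational} if it is defined over $\GF(q)$. We regard $\PP^2$ as the dual plane, so its rational points are the lines of $\PG(2,q)$, and its rational lines are the points of $\PG(2,q)$. The multiplicity of a curve $\Gamma$ at a point $R$ is $m_R(\Gamma)$. The tangent bundle of $\PP^2$ is $T$, and $\cI_Z$ is the ideal sheaf of a finite set $Z$. For Serre duality, Chern classes and the cohomology of $\cO(j)$ we refer to \cite{Ha}.

\section{The curve through the skew lines}\label{SectCurve}

\textbf{Notation.}
\begin{itemize}
\item $B$ is a point-set of $\PG(2,q)$, $\delta=\delta(B)$, and $e=2q+1-|B|$.
\item $F=\prod_{(b_0:b_1:b_2)\in B}(b_0X_0+b_1X_1+b_2X_2)$ is the R\'edei polynomial of $B$.
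\item $Z$ is the set of rational points of $\PP^2$ where $F$ does not vanish. These are the skew lines, so $|Z|=\delta$.
\item $\Psi$ is a non-zero form of least degree vanishing on $Z$, and $\alpha=\deg\Psi$.
\item $\theta$ is the global section of $T(q-1)$ given by $\sum_iX_i^q\,\partial/\partial X_i$.
\end{itemize}

In each of the three standard affine charts we have
\begin{equation}\label{theta}
\theta=(x^q-x)\frac{\partial}{\partial x}+(y^q-y)\frac{\partial}{\partial y},
\end{equation}
and this formula is unchanged if the origin is moved to another rational point. The two coefficients generate the ideal of the set of rational points. Moreover, $\theta$ is tangent to every rational line.

Let $\cE$ be the subsheaf of $T(q-1)$ formed by the sections that are tangent to all the lines of the curve $F=0$. Up to a twist, this is the sheaf of logarithmic vector fields of the arrangement. The field $\theta$ was used in the study of arrangements over finite fields by Yoshinaga \cite{Yo}.

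\begin{lemma}\label{seq}
$\cE$ is a vector bundle of rank two, and there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\cO\stackrel{\theta}{\longrightarrow}\cE\longrightarrow\cI_Z(e)\longrightarrow0,
\end{equation}
where the map onto $\cI_Z(e)$ is $v\mapsto(\theta\wedge v)/F$.
\end{lemma}
\begin{proof}
The quotient $T(q-1)/\cE$ embeds into the direct sum of the twisted normal bundles of the lines. So it has no non-zero section of finite support, and $\cE$ has depth two at every point. As $\PP^2$ is a smooth surface, $\cE$ is locally free.

Let $v$ be a local section of $\cE$. Then $\theta\wedge v$ is a local section of $(\bigwedge^2T)(2q-2)=\cO(2q+1)$. Both $\theta$ and $v$ are tangent to the lines of $F=0$, and these lines are distinct, hence $F$ divides $\theta\wedge v$. The quotient vanishes on $Z$, since there $\theta=0$ and $F\neq0$. The coefficients in \eqref{theta} are coprime, so $\theta\wedge v=0$ if and only if $v$ is a multiple of $\theta$.

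Finally, let $\psi$ be a local section of $\cI_Z(e)$. Then $F\psi$ vanishes at all rational points, so by \eqref{theta} we can write locally $F\psi=\theta\wedge v$ with a section $v$ of $T(q-1)$. At the non-rational points of a line of $F=0$, $v$ is proportional to the non-zero tangent vector $\theta$. Thus $v$ is tangent to this line, and so it belongs to $\cE$.
\end{proof}

It follows that $c_1(\cE)=e$, $c_2(\cE)=\delta$ and $\cE^*\cong\cE(-e)$. The sheaf $\cI_Z(e)$ is invertible outside $Z$, so $\theta$, as a section of $\cE$, vanishes only on $Z$. Since line bundles on $\PP^2$ have no first cohomology, \eqref{exact} also gives
\begin{equation}\label{sections}
H^0(\cE(j-e))\cong H^0(\cI_Z(j))\qquad\mbox{for all }j<e.
\end{equation}

\textbf{A standing hypothesis:} in the rest of this section $e>0$ and $0<\delta<\lfloor e^2/4\rfloor$. In particular, $e\geq3$.

The next proof is Schwarzenberger's argument for the instability of a bundle with $c_1^2>4c_2$ \cite{Sch}. Producing a curve through a finite set from such a bundle is a standard part of Reider's method, see \cite{La}.

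\begin{proposition}\label{degree}
We have $\alpha\leq e/2-1$ and
\begin{equation}\label{quad}
\alpha(e-\alpha)\leq\delta.
\end{equation}
Moreover, $F\Psi=\theta\wedge v$ for a global section $v$ of $\cE(\alpha-e)$ with finitely many zeros.
\end{proposition}
\begin{proof}
Put $i=\lfloor e/2\rfloor-1$ and $j=e-3-i$, so that $0\leq j\leq i$. By \eqref{exact},
\[\chi(\cE(i-e))=\binom{j+2}{2}+\binom{i+2}{2}-\delta=\left\lfloor\frac{e^2}{4}\right\rfloor-\delta>0.\]
Hence $H^0(\cE(i-e))$ or $H^2(\cE(i-e))$ is non-zero. By Serre duality, the latter space is dual to $H^0(\cE(j-e))$. In both cases \eqref{sections} yields $\alpha\leq i$.

Let $v$ be the section corresponding to $\Psi$ under \eqref{sections}. If $v$ vanished along a curve of degree $d\geq1$, then division by its equation would give a non-zero section of $\cE(\alpha-d-e)$. By \eqref{sections}, this contradicts the minimality of $\alpha$. So $v$ has finitely many zeros. Counted with multiplicity, their number is
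\[c_2(\cE(\alpha-e))=\delta+e(\alpha-e)+(\alpha-e)^2=\delta-\alpha(e-\alpha),\]
and \eqref{quad} follows.
\end{proof}

Next we show that every component of the curve $\Psi=0$ contains its share of $Z$. When all components are rational lines, this is the bound of Blokhuis and Brouwer \cite{BB} on the number of tangents at an essential point of a blocking set.

\begin{proposition}\label{many}
Let $\Gamma$ be an irreducible component of $\Psi=0$ of degree $d$. Then
\[\sum_{R\in Z}m_R(\Gamma)\geq d(e-\alpha).\]
\end{proposition}
\begin{proof}
By the minimality of $\alpha$, the curve $\Gamma$ meets $Z$, so it is not a line of $F=0$. Outside these lines $\cE=T(q-1)$. Take $v$ from Proposition \ref{degree}. Neither $\theta$ nor $v$ vanishes identically on $\Gamma$, but $\theta\wedge v$ does. Pull both sections back to the normalization of $\Gamma$. There $\theta=\lambda v$ for a non-zero meromorphic section $\lambda$ of the pull-back of $\cO(e-\alpha)$. The divisor of $\lambda$ has degree $d(e-\alpha)$.

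Let $\gamma$ be a branch of $\Gamma$. As $v$ is regular, $\ord_\gamma\lambda$ is at most the order of vanishing of $\theta$ along $\gamma$, where $\theta$ is regarded as a section of $\cE$. This order is zero if the centre of $\gamma$ is not in $Z$. If the centre is in $Z$, move the origin there. By \eqref{theta}, the order is then $\min\{\ord_\gamma x,\ord_\gamma y\}$, which is the multiplicity of $\gamma$. The multiplicities of the branches centred at $R$ add up to $m_R(\Gamma)$, so summing over all branches proves the assertion.
\end{proof}

\section{Stability of small blocking sets}\label{SectStab}

For an irreducible curve $\Gamma$, let $M(\Gamma)$ be the sum of $m_R(\Gamma)$ over all rational points $R$. We compare Proposition \ref{many} with upper bounds on $M(\Gamma)$. The following two lemmas are essentially known. We prove them because we count points with multiplicity.

\begin{lemma}\label{weil}
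Let $\Gamma$ be an irreducible curve of degree $d$ and geometric genus $g$. If $\Gamma$ is not defined over $\GF(q)$, then $M(\Gamma)\leq d^2$. Otherwise
\[M(\Gamma)\leq q+1+2g\sqrt q+(d-1)(d-2)-2g\leq q+1+(d-1)(d-2)\sqrt q.\]
\end{lemma}
\begin{proof}
In the first case the rational points of $\Gamma$ also lie on a conjugate curve different from $\Gamma$, and B\'ezout's theorem applies. In the second case there are at most $q+1+2g\sqrt q$ smooth rational points by the Hasse--Weil bound. The singular points contribute at most $\sum_R m_R(\Gamma)(m_R(\Gamma)-1)\leq(d-1)(d-2)-2g$.
\end{proof}

The first half of the next proof is due to St\"ohr and Voloch \cite{SV}. The second half concerns Frobenius non-classical curves, and goes back to Hefez and Voloch \cite{HV} and Borges and Homma \cite{BH}.

\begin{lemma}\label{few}
Let $\Gamma$ be an irreducible curve of degree $d$ that is not a rational line. If $d\leq q-1$ and $d<\max\{\sqrt q+1,\,p\}$, then $M(\Gamma)\leq d(q+d-1)/2$.
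\end{lemma}
\begin{proof}
As $d^2\leq d(q+d-1)/2$, by Lemma \ref{weil} we may suppose that $\Gamma$ is defined over $\GF(q)$. Then $d\geq2$. Let $G=0$ be its equation, and put $G_1=\sum_iX_i^q\,\partial G/\partial X_i$, a form of degree $q+d-1$. If $f(x,y)$ is the affine form of $G$, then by Euler's identity the affine form of $G_1$ is congruent modulo $f$ to
\[f_1=(x^q-x)f_x+(y^q-y)f_y.\]

\textbf{Case 1: $G$ does not divide $G_1$.} Let the origin be a rational point of $\Gamma$ of multiplicity $m$. If $m\geq2$, then $f_1$ has multiplicity at least $m$ there, so the intersection number of $f$ and $f_1$ is at least $m^2\geq2m$. If $m=1$, then $f+f_1$ has no term of degree less than two, so the intersection number is at least two. B\'ezout's theorem gives $2M(\Gamma)\leq d(q+d-1)$.

\textbf{Case 2: $G$ divides $G_1$.} We show that $d\geq\sqrt q+1$ and $d\geq p$, so this case does not occur. Now $\theta$ is tangent to $\Gamma$. It induces a non-zero meromorphic section of the tangent bundle of the normalization twisted by $\cO(q-1)$. This line bundle has degree $d(q-1)+2-2g$. On a branch with local parameter $t$ the section is $\rho\,\partial/\partial t$, where
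\begin{equation}\label{rho}
\rho\,\frac{dx}{dt}=x^q-x,\qquad\rho\,\frac{dy}{dt}=y^q-y.
\end{equation}
If the centre of the branch is not rational, then one of the right hand sides is a unit, so $\ord\,\rho\leq0$. If the centre is rational, take it as the origin. The function $x$ is not constant on $\Gamma$, and we have $\ord(x^q-x)=\ord\,x$ and $\ord(dx/dt)\geq\ord\,x-1$. So $\ord\,\rho\leq1$. Consequently $M(\Gamma)\geq d(q-1)+2-2g$. Together with Lemma \ref{weil} this yields
\[(d-1)(q-1)\leq2g\sqrt q+(d-1)(d-2)\leq(d-1)(d-2)(\sqrt q+1),\]
that is, $d\geq\sqrt q+1$.

Suppose that $d<p$, and take a smooth affine point $(x_0,y_0)$ of $\Gamma$. By symmetry we may assume that $t=x-x_0$ is a local parameter. Then \eqref{rho} reads $(x^q-x)y'=y^q-y$, and differentiation gives $y''=0$. However, the tangent line at this point meets $\Gamma$ there with some multiplicity $k$, where $2\leq k\leq d<p$. So the coefficient of $t^k$ in $y$ is non-zero, and so is $k(k-1)$. Hence $y''\neq0$, a contradiction.
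\end{proof}

We are ready to prove Theorem \ref{main}. It is case (i) of the next statement. Case (ii) allows slightly larger sets, and it will be used in Section \ref{SectBiaff}.

\begin{theorem}\label{full}
Let $s\geq0$ be an integer, and let $B$ be a point-set of $\PG(2,q)$ with $\delta(B)<(s+1)(2q-|B|-s)$. Assume one of the following:
\begin{itemize}
\item[(i)] $s<\max\{\sqrt q+1,\,p\}$ and $|B|<\frac32(q+1-s)$;
\item[(ii)] $s\leq\sqrt q/2+1$ and $|B|+s\leq3q/2$.
\end{itemize}
Then there is a set $K$ of $\alpha\leq s$ points such that $B\cup K$ is a blocking set. Each point of $K$ is on at least $2q+1-|B|-\alpha$ lines skew to $B$, and $\alpha(2q+1-|B|-\alpha)\leq\delta(B)$.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{SectCurve}. If $\delta=0$, take $K=\emptyset$. Otherwise
\[0<\delta<(s+1)(e-s-1)\leq\lfloor e^2/4\rfloor,\]
so $e>0$, and the standing hypothesis of Section \ref{SectCurve} holds. By Proposition \ref{degree}, $\alpha\leq e/2-1$; in particular, $\alpha\leq q-1$. The function $z(e-z)$ is increasing on $[0,e/2]$, so $\alpha\geq s+1$ would contradict \eqref{quad}. Thus $\alpha\leq s$.

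Suppose that $\Psi=0$ has an irreducible component $\Gamma$ of degree $d\leq\alpha$ which is not a rational line. Lemma \ref{few} applies in both cases, and with Proposition \ref{many} it gives
\begin{equation}\label{compare}
2(e-\alpha)\leq q+d-1.
\end{equation}
As $d\leq\alpha\leq s$, this implies $|B|\geq\frac32(q+1-s)$, which is impossible in case (i).

In case (ii) we have $e-\alpha\geq q/2+1$. Hence $d\geq3$ by \eqref{compare}, and $M(\Gamma)\geq d(q/2+1)>d^2$. By Lemma \ref{weil},
\[d(q/2+1)\leq q+1+(d-1)(d-2)\sqrt q.\]
Therefore $(d-2)q/2<(d-1)(d-2)\sqrt q$, so $d>\sqrt q/2+1\geq s$, again a contradiction.

So all components are rational lines, and by the minimality of $\alpha$ none is repeated. They correspond to a set $K$ of $\alpha$ points of $\PG(2,q)$, and $K$ meets every skew line because $\Psi$ vanishes on $Z$. The last two assertions are Proposition \ref{many} and \eqref{quad}.
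\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Take $s=\lfloor\sqrt q\rfloor$. Then (i) holds, and $2q-|B|-s>q/2$, so $(s+1)(2q-|B|-s)>q\sqrt q/2$. Theorem \ref{full} gives $\alpha\leq\sqrt q$ and $\alpha\leq\delta(B)/(2q+1-|B|-\alpha)$.
\end{proof}

\begin{remark}\label{sharp}
The bound on $\delta(B)$ in Theorem \ref{main} is sharp for every admissible $s<q$.
\end{remark}
\begin{proof}
Let $U$ be a set of $q$ points of $\AG(2,q)$, let $D$ be the set of ideal points of the lines joining two points of $U$, and put $N=|D|$. Assume $s<q+1-N$, and let $B$ be obtained from $U\cup D$ by deleting $s+1$ points of $U$. An affine line whose ideal point is not in $D$ meets $U$ exactly once. Hence
\[\delta(B)=(s+1)(q+1-N)=(s+1)(2q-|B|-s).\]
Any set of $s$ points misses one of the deleted points, and so it cannot block all the $q+1-N$ skew lines through that point. Thus $B$ is not $s$-extendable. The condition on $|B|$ in Theorem \ref{main} is equivalent to $2N+s<q+5$. It holds if $U$ is a line, in which case $N=1$.
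\end{proof}

Larger extremal examples come from the graph of the trace onto a proper subfield of order $r\geq3$, where $N=q/r+1$. In characteristic three these have about $4q/3$ points.

The upper bound on $s$ in Theorem \ref{main} was needed only in Case 2 of Lemma \ref{few}. For square $q$ that lemma fails in degree $\sqrt q+1$, as the Hermitian curve shows. So counting points on the components cannot by itself give a larger range of $s$.

\section{Resolving sets in biaffine planes}\label{SectBiaff}

Let $S$ be a resolving set of $\BG(2,q)$, consisting of the point-set $B$ and the line-set $L$. Let $u$ be the number of parallel classes of $\BG(2,q)$ that contain no line of $L$, and let $c$ be the number of vertical lines of $\AG(2,q)$ that contain no point of $B$. We need the following combinatorial facts.

\begin{result}[Bartoli, H\'eger, Kiss, Tak\'ats {\cite[Section 3]{BHKT}}]\label{BHKT}
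\mbox{}
\begin{itemize}
\item[(i)] Each parallel class of $\BG(2,q)$ contains at most one line that is skew to $B$ and is not in $L$.
\item[(ii)] $|B|\geq q-|S|/(q-1)$.
\item[(iii)] $|B|\geq2(q-1)u/(u+1)$ and $|L|\geq2(q-1)c/(c+1)$.
\item[(iv)] If $q\geq4$, then $\mu(\BG(2,q))\leq3q-6$.
\end{itemize}
\end{result}

\begin{proof}[Proof of Theorem \ref{biaffine}]
The upper bound is (iv). Suppose that $|S|\leq3q-10$. Since $\BG(2,q)$ is self-dual, we may assume $|B|\leq|L|$, so $|B|\leq3q/2-5$. Then (iii) gives $u\leq2$. By (ii), $|B|\geq q-2$, so $|L|\leq2q-8$, and (iii) gives $c+1\leq(q-1)/3$.

Consider $B$ in $\PG(2,q)$. Its skew lines are the line at infinity, $c$ vertical lines and, by (i), at most $|L|+q$ further lines. Using $5|B|\leq15q/2-25$, we get
\[\delta(B)\leq|L|+q+c+1<\frac{13q}{3}-10-|B|<6(2q-|B|-5).\]
As $q\geq64$, Theorem \ref{full} (ii) applies with $s=5$. The resulting set $K$ contains a point $X$ of the line at infinity, and $X$ is on at least $2q-4-|B|\geq q/2+1$ skew lines. This is more than $c+1$, so $X$ is not the ideal point of the vertical lines.

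Hence the parallel class of $X$ contains at least $2q-5-|B|$ skew lines of $\BG(2,q)$. By (i), at least $2q-6-|B|$ of them are in $L$. At least $q-1-u\geq q-3$ other parallel classes contain a line of $L$. Altogether $|L|\geq3q-9-|B|$, which contradicts $|S|\leq3q-10$.
\end{proof}

\end{document}
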